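# Collapse and thermal behaviour of Euclidean stars with an equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact models of shearing Euclidean stars, whose areal and proper radii coincide, have been obtained by imposing the junction condition at every radius. We impose it only at the surface, and require instead an isotropic pressure obeying $P=k\mu$ throughout. For $0<k<1/9$ and a class of untrapped initial data with two free functions, we prove that the star evolves smoothly with a regular centre and matches the Vaidya spacetime. It satisfies the energy conditions up to the singularity and ends in a black hole. For an explicit subclass of data we also prove that, until the surface crosses the horizon, heat flows outwards and the causal temperature is positive and greatest at the centre.

## 1. Introduction

Models of radiating stars rest on the junction conditions of Santos [1], extended to shearing fluids by Glass [2]. These join a heat conducting interior to the Vaidya spacetime [3], and require the radial pressure to equal the heat flux at the surface. They make it possible to go beyond the dust collapse of Oppenheimer and Snyder [4]. Geodesic models with shear were found by Naidu *et al* [5] and by Rajah and Maharaj [6], and Ivanov [7] treated the boundary condition for accelerating fluids by means of a horizon function.

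Herrera and Santos [8] introduced Euclidean stars, in which the areal radius equals the proper radius. Govender, Govender and Govinder [9] found a shearing solution of this kind and studied its temperature. Larger families, with a linear equation of state for the radial pressure, were obtained by Govinder and Govender [10], Abebe *et al* [11] and Mohanlal *et al* [12]. In these families the pressure is anisotropic and the boundary condition is solved for all $r$, so that $P_r=q$ throughout the star. Since $q$ vanishes at a regular centre, this is incompatible with $P_r=k\mu$ and a positive central density. The shear-free Euclidean models [8, 13, 14] are regular and isotropic, but their ratio $P/\mu$ varies with radius. A Friedmann interior with pressure can be joined to the Vaidya spacetime [15], but it has no heat flux and its boundary is not comoving.

Govender [16] has recently shown that a separable shear-free radiating star admits a linear equation of state only for $k=-1/3$. He also pointed out that solutions with $P_r\equiv q$ do not establish the existence of a star with an interior equation of state and a proper junction condition. He called for a treatment that imposes the former in the interior and the latter only at the surface.

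We give such a treatment for Euclidean stars, with isotropic pressure, and follow the collapse to its end. To our knowledge these are the first shearing, radiating stars shown to have a regular centre, isotropic pressure and a linear equation of state throughout their evolution. The key observation is that the Euclidean condition turns the field equations into a semilinear hyperbolic system with an invariant region. The solutions are obtained by a convergent iteration and are not in closed form. The general tools are classical: integration along characteristics [17], invariant regions [18], continuation in double null coordinates (compare [19]), and the maximum principle for hyperbolic equations [20].

Section 2 contains the interior field equations and Section 3 the junction conditions. In Section 4 we impose the equation of state and state the main theorem, which is proved in Section 5. Section 6 deals with the heat flow and the temperature.

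## 2. Interior spacetime

We use units in which $G_{\alpha\beta}=T_{\alpha\beta}$ and the speed of light is one. In comoving coordinates the interior is given by
$$ds^2=-A^2dt^2+B^2dr^2+R^2d\Omega^2, \tag{1}$$
$$T_{\alpha\beta}=(\mu+P_\perp)V_\alpha V_\beta+P_\perp g_{\alpha\beta}+(P_r-P_\perp)\chi_\alpha\chi_\beta+q(\chi_\alpha V_\beta+V_\alpha\chi_\beta).$$
Here $V$ is the four-velocity, $\chi$ the unit radial vector, $\mu$ the energy density and $q$ the heat flux. The Euclidean condition is $B=\partial_rR$. We write
$$D_t=\frac1A\partial_t,\quad D_R=\frac1B\partial_r,\quad h=-D_t\ln R,\quad K=-D_t\ln B,\quad a=D_R\ln A .$$
Thus $D_RR=1$, the acceleration is $a$, the shear is $\sigma=h-K$, and
$$[D_t,D_R]=KD_R+aD_t. \tag{2}$$
We consider collapse, $h>0$. The field equations and the mass function [8, 9] become
$$\mu=h^2+2hK,\qquad q=2ha,\qquad P_r=2D_th-3h^2+\frac{2a}{R},\qquad m=\tfrac12h^2R^3. \tag{3}$$
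The infall speed is $w=hR=\sqrt{2m/R}$, and a sphere is trapped when $w>1$. Applying (2) to $R$ gives
$$R\,D_Rh=K-h-ahR. \tag{4}$$
The conservation laws are
$$D_t\mu+D_Rq=(\mu+P_r)K+2(\mu+P_\perp)h-2q\Big(a+\frac1R\Big), \tag{5}$$
$$D_tq+D_RP_r=2q(K+h)-(\mu+P_r)a+\frac2R(P_\perp-P_r). \tag{6}$$
Equation (6) determines $P_\perp$, so it can replace the remaining field equation.

## 3. Exterior spacetime and junction conditions

The exterior has the Vaidya metric
$$ds^2=-\Big(1-\frac{2m(v)}{\mathcal R}\Big)dv^2-2\,dv\,d\mathcal R+\mathcal R^2d\Omega^2. \tag{7}$$
Matching across the comoving surface $\Sigma$ requires continuity of the mass and [1, 2]
$$(P_r)_\Sigma=q_\Sigma. \tag{8}$$
We normalise $A=1$ on $\Sigma$. By (3) and (8), the surface values satisfy
$$2\dot w=\frac{w^2}{R}-(1-w)\frac{qR}{w},\qquad \dot m=-\tfrac12(1-w)qR^2. \tag{9}$$

To follow the surface through the horizon we use coordinates of the type introduced by Israel [21]. Set $dv=dt/(1-w)$ and $\mathcal R=R+(1-w)\lambda$, where $R$, $w$ and $q$ are surface values at time $t$. Using (9), the metric (7) becomes
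$$ds^2=-\Big(1+\frac{qR}{w}\lambda-\frac{w^2\lambda^2}{R\,\mathcal R}\Big)dt^2-2\,dt\,d\lambda+\mathcal R^2d\Omega^2,\qquad\lambda\ge0, \tag{10}$$
which is smooth at $w=1$. The surface $\lambda=0$ has unit normal $\partial_\lambda-\partial_t$, along which $\mathcal R$ has derivative $1$, and its acceleration is $qR/2w=a$. Both fundamental forms therefore agree with those of the interior for all values of $w$.

## 4. Barotropic Euclidean stars

We now require
$$P_r=P_\perp=P=k\mu,\qquad k=c^2,\quad 0<c<1.$$
Eliminating $K$ and $a$ from (3)–(6) gives the closed system
$$D_t\mu+D_Rq=\frac{(1+k)\mu(\mu+3h^2)}{2h}-\frac{q^2}{h}-\frac{2q}{R}, \tag{11}$$
$$D_tq+kD_R\mu=\frac{(1-k)\mu+2h^2}{2h}\,q, \tag{12}$$
$$D_th=\frac{k\mu+3h^2}{2}-\frac{q}{2hR},\qquad D_Rh=\frac{\mu-3h^2}{2hR}-\frac q2. \tag{13}$$
Its characteristics, the sound rays, move at speeds $\pm c$ relative to the fluid. Define
$$x=\frac{\mu+q/c}{h^2},\qquad y=\frac{\mu-q/c}{h^2},\qquad L_\pm=\frac{D_t\pm cD_R}{h},$$
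$$X=\frac{x+y}{2},\qquad Q=x-y,\qquad \varepsilon=\frac cw,\qquad j=\frac{1-k}{4}.$$
Then $D_tR=-hR$, $D_RR=1$ and (13) read
$$L_\pm\ln R=-1\pm\varepsilon,\qquad L_\pm\ln h=H_\pm, \tag{14}$$
$$H_+=\tfrac12[3+ky+\varepsilon(y-3)],\qquad H_-=\tfrac12[3+kx-\varepsilon(x-3)].$$
In particular,
$$L_+\ln w=\tfrac12[1-\varepsilon+(k+\varepsilon)y],\qquad L_-\ln w=\tfrac12[1+\varepsilon+(k-\varepsilon)x]. \tag{15}$$
The combinations $(11)\pm(12)/c$ give
$$\begin{aligned}L_+x&=G_+\equiv2jX(x-3)-Q+\varepsilon(2x+y-xy),\\ L_-y&=G_-\equiv2jX(y-3)+Q-\varepsilon(x+2y-xy).\end{aligned} \tag{16}$$
The commutator (2) becomes
$$[L_+,L_-]=U_+L_+-U_-L_-, \tag{17}$$
$$U_+=2-2jX+\tfrac12\varepsilon(3-x),\qquad U_-=2-2jX-\tfrac12\varepsilon(3-y).$$
The junction condition (8) is now a linear reflection law:
$$y=\rho x\ \text{ on }\Sigma,\qquad \rho=\frac{1-c}{1+c}. \tag{18}$$
The spatially flat Friedmann solution corresponds to $x=y=3$.

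Initial data are smooth functions $x$, $y$ and $h>0$ on $0\le r=R\le R_0$ that satisfy the second equation in (13). We call them *admissible* if the following hold.

* **(A1)** There is a homogeneous core: $x=y=3$ for $R\le R_c$, where $0<R_c<R_0$.
* **(A2)** For $R_c\le R\le R_0$,
$$0<x\le3,\qquad 0<y\le3,\qquad \frac{4c}{1+3k}<w<1 .$$
* **(A3)** Condition (18) and all its time derivatives, computed from (14) and (16), hold at $R_0$.

The interval for $w$ in (A2) is non-empty exactly when $k<1/9$.

Admissible data exist for every surface value $w_0$ in this interval. Choose any profiles $x,y\in(0,3]$ obeying (A1) and (18), and integrate the constraint, which is linear in $1/h$, inwards from $h(R_0)=w_0/R_0$. If $R_0-R_c$ is small, then $w$ stays close to $w_0$. The $n$th condition in (A3) expresses $D_R^ny(R_0)$ in terms of derivatives of $x$ and lower derivatives of $y$. By Borel's lemma, all these conditions can be met by an arbitrarily small change in the values of $y$ in an arbitrarily thin surface layer.

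**Theorem 1.** *Let $0<k<1/9$. For any admissible data there is a smooth Euclidean star with $P_r=P_\perp=k\mu$ which matches the Vaidya exterior (10). It is a Friedmann solution inside the ingoing sound ray from $R_c$, so its centre is regular. Outside this ray it is uniquely determined by the data. Moreover:*

1. *Everywhere $0<\mu\le3h^2$ and $|q|\le c\mu$, and the dominant and strong energy conditions hold. The heat flux, acceleration and shear are positive on $\Sigma$.*
2. *Along each flow line the metric stays smooth, with no shell crossing, until the curvature $2m/R^3$ diverges. This takes a proper time of at most $4/(5h)$, where $h$ is the initial value on that line.*
3. *A black hole forms, and no singularity is visible from infinity. Its mass $m_\infty$ and the initial mass $m_0$ satisfy*
$$1>\frac{m_\infty}{m_0}\ \ge\ \Big[1-\frac{3k(1-w_0)}{(1+c)w_0}\Big]^2>\Big(\frac{15}{16}\Big)^2. \tag{19}$$

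## 5. Collapse to a black hole

We prove Theorem 1 in five steps.

**Step 1: characteristic coordinates.** In the core, $R=rs$ and $h=h_cs^{-3(1+k)/2}$, where the scale factor $s$ decreases from $1$ to $0$. During this time a sound ray covers the comoving distance $\ell=2c/[(1+3k)h_c]$. By (A2), $\ell<R_c/2$.

Let $\mathcal F$ be the ingoing sound ray from $R_c$. We take the Friedmann solution inside $\mathcal F$ and call the rest of the star, including $\mathcal F$, the *envelope*. The outgoing sound ray from $r_*=R_c-2\ell>0$ meets $\mathcal F$ exactly at $s=0$. It therefore suffices to evolve the data on $r_*<R\le R_0$.

Introduce coordinates with $\partial_\xi=N_+L_+$ and $\partial_\eta=N_-L_-$, where $N_\pm>0$. Equations (14), (16) and (17) give the semilinear system
$$\begin{aligned}\partial_\xi(x,\ln R,\ln h,\ln N_-)&=N_+\,(G_+,\ \varepsilon-1,\ H_+,\ U_-),\\ \partial_\eta(y,\ln N_+)&=N_-\,(G_-,\ U_+).\end{aligned} \tag{20}$$
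The surface is placed at $\xi=\eta$, with boundary conditions $y=\rho x$ and $N_+=N_-$. The initial slice is the curve
$$\frac{d\xi}{dR}=\frac{h}{2cN_+},\qquad\frac{d\eta}{dR}=-\frac{h}{2cN_-},$$
ending at the origin. On it we take $N_-=1$, and choose $N_+>0$ by Borel's lemma so that the condition $N_+=N_-$ is also compatible to all orders.

Let $\eta_*$ be the value of $\eta$ at $r_*$, and let $\mathcal D$ be the part of $\{\xi\le\eta<\eta_*\}$ on or above the initial curve. The *past* of a point is the compact set of points of $\mathcal D$ with no greater $\xi$ and no greater $\eta$. A *past set* contains the past of each of its points.

We use a classical fact [17, Ch. V]. Consider a system $\partial_\xi Y_+=E_+(Y)$, $\partial_\eta Y_-=E_-(Y)$, with $Y_-=MY_+$ on $\xi=\eta$ for a constant matrix $M$. If $E_\pm$ are smooth with compact support and the data are smooth and compatible, then it has a unique smooth solution on $\mathcal D$. Indeed, integrating along the coordinate lines and inserting the integral for $Y_+$ into the boundary condition gives a contraction in the norm $\sup e^{-\gamma(\xi+\eta)}|Y|$ for large $\gamma$. The derivatives obey linear systems of the same kind, and compatibility makes them continuous across $\xi=0$. We need two consequences.

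* **(E)** Solutions of (20) on past sets are unique, and one exists near the initial curve. If a solution is bounded on a past set with compact closure in $\mathcal D$, it extends smoothly to a relatively open past set containing that closure. To see this, cut off the right side of (20) outside a neighbourhood of the values taken.
* **(P)** Consider a linear system of this type with continuous coefficients. If its off-diagonal coefficients, sources, boundary coefficients and data are non-negative, then so is its solution. After the diagonal terms are removed by integrating factors, every iterate is non-negative. In the envelope, the data for $Y_+$ include its values on $\mathcal F$.

The two equations of (14) omitted from (20) are $C_1=C_2=0$, where
$$C_1=\partial_\eta\ln R+N_-(1+\varepsilon),\qquad C_2=\partial_\eta\ln h-N_-H_-.$$
When derivatives are evaluated from (14) and (16), one has the identities
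$$-L_+\varepsilon-L_-\varepsilon=U_+(\varepsilon-1)+U_-(1+\varepsilon),\qquad L_+H_--L_-H_+=U_+H_+-U_-H_- .$$
Both sides of the first equal $\varepsilon(1+kX-\tfrac12\varepsilon Q)$. Both sides of the second equal
$$k(jX-1)Q+\tfrac12\varepsilon\big[(3-X)(4jX+3k-1)-k(3-x)(3-y)\big].$$
Hence a solution of (20) satisfies
$$\partial_\xi C_1=-N_+\varepsilon(C_1+C_2),\qquad\partial_\xi C_2=\tfrac12N_+\varepsilon(3-y)(C_1+C_2).$$
The initial constraints give $C_1=C_2=0$ on the initial curve, so (14) holds everywhere.

Let $\mathcal U$ be the largest relatively open past set carrying a smooth solution. By (E) it contains the part of $\mathcal D$ on and inside $\mathcal F$, where the solution is the Friedmann one.

**Step 2: the invariant region.** Put $\varepsilon_*=(1+3k)/4<1/3$. We claim that, throughout the envelope in $\mathcal U$,
$$0<x\le3,\qquad0\le y\le3,\qquad\varepsilon<\varepsilon_*. \tag{21}$$
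Write $u=3-x$ and $z=3-y$. Equations (16) can be arranged in either of the forms
$$L_+x=(\cdots)x+(\varepsilon_*+\varepsilon)y,\qquad L_-y=(\cdots)y+(\varepsilon_*-\varepsilon)x,$$
$$L_+u=(\cdots)u+(1-2\varepsilon)z,\qquad L_-z=(\cdots)z+(1+2\varepsilon)u,$$
where the dots denote polynomials in $x,y,\varepsilon$. On $\mathcal F$ we have $x=3$ and $u=0$. On $\Sigma$ we have $y=\rho x$ and $z=\rho u+3(1-\rho)$.

On any past set where $\varepsilon\le\varepsilon_*$, property (P) therefore gives $x,y,u,z\ge0$, and the first equation then gives $x>0$. By (15), $L_\pm w>0$ on such a set, so $\varepsilon$ decreases along both families of sound rays. Since $\varepsilon<\varepsilon_*$ initially, it cannot reach $\varepsilon_*$ for a first time. This proves (21).

**Step 3: continuation.** We show that, for each $R_1>0$, the part of the envelope in $\mathcal U$ with $R\ge R_1$ is compact.

Take a sequence in this set, and let $\Omega$ be the union of the pasts of its points. By (14) and (21), $R$ decreases with $\xi$ and $\eta$ in the envelope, so $R_1\le R\le R_0$ on the envelope part of $\Omega$. On $\mathcal F$ we have $R\to0$ as $\eta\to\eta_*$. Hence $\eta$ is bounded away from $\eta_*$ on $\Omega$, and $\Omega$ has compact closure in $\mathcal D$.

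Along sound rays in the envelope part of $\Omega$, (14) gives
$$\int N_+\,d\xi\le\tfrac32\ln\frac{R_0}{R_1},\qquad\int N_-\,d\eta\le\ln\frac{R_0}{R_1}.$$
The functions $H_\pm$ and $U_\pm$ are bounded by (21). Integrating (20) along outgoing rays from $\mathcal F$ or the initial curve bounds $|\ln h|$ and $|\ln N_-|$. Integrating along ingoing rays from the initial curve or from $\Sigma$, where $N_+=N_-$, then bounds $|\ln N_+|$. By (E), the closure of $\Omega$ lies in $\mathcal U$. The sequence thus has a limit point in the set, as required.

**Step 4: the metric.** Define
$$D_t=\tfrac12h(L_++L_-),\qquad D_R=\frac{h}{2c}(L_+-L_-),\qquad K=\tfrac12h(X-1),\qquad a=\tfrac14chQ.$$
Then (17) is equivalent to (2). By Step 3, every integral curve of $D_R$ in the envelope reaches $\Sigma$ when followed outwards. Likewise, every flow line reaches the initial slice when followed backwards.

Solve $D_R\ln A=a$ with $A=1$ on $\Sigma$, and $D_t\ln B=-K$ with $B=1$ initially. By (2), the fields $AD_t$ and $BD_R$ commute, and so they define comoving coordinates $(t,r)$. The resulting metric (1) is smooth, with $\partial_rR=B>0$.

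By (3) and (14), its Einstein tensor has $\mu=Xh^2$, $q=\tfrac12cQh^2$ and $P_r=k\mu$. Comparing the Bianchi identity (6) with (12) gives $P_\perp=P_r$. Condition (18) gives (8).

The inequalities in part 1 follow from (21). They imply
$$\Delta\equiv\sqrt{(\mu+P)^2-4q^2}\ge(1-k)\mu.$$
The stress tensor therefore has rest frame density $\tfrac12(\mu-P+\Delta)\ge(1-k)\mu$, and principal pressures $\tfrac12(P-\mu+\Delta)$, $P$ and $P$. Each pressure lies between zero and this density, which gives the energy conditions. On $\Sigma$ we have $q=k\mu>0$ and $X=x/(1+c)<3$. Hence $a>0$ and $\sigma=\tfrac12h(3-X)>0$ there.

**Step 5: the end state.** By (14) and (21), both in the envelope and in the core,
$$\frac1hD_t\ln h=\frac{3+kX}{2}-\frac{\varepsilon Q}{4}\ge\frac54,\qquad\frac1hD_t\ln R=-1. \tag{22}$$
By Step 3, each flow line in the envelope continues until $R\to0$. By (22), $2m/R^3=h^2$ then diverges, within the proper time stated. The same holds in the core as $s\to0$. This proves part 2.

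Equation (22) also shows that $w^4R$ is non-decreasing along flow lines. The flow lines that meet the envelope have $r\ge R_c/2$, so the part of the envelope with $w\le1$ is compact. On $\Sigma$, $w$ increases from $w_0$ to infinity and passes through $1$ once, at a time $t_H$.

In (10), the outgoing light rays with $t<t_H$ escape. The ray $t=t_H$ stays at $\mathcal R=2m_\infty$, where $m_\infty=m_\Sigma(t_H)$, and later rays reach $\mathcal R=0$. The ray $t=t_H$ is thus the event horizon.

Inside the star, at any point with $w=1$,
$$(D_t+D_R)w=\tfrac12h[(1+k)X-cQ]\ge\tfrac12h(1-c)^2X>0.$$
Consequently $w\le1$ on every outgoing light ray that reaches $\Sigma$ at a time $t\le t_H$. Traced backwards, these rays stay in a compact part of the envelope, or cross $\mathcal F$ into the regular core. They fill a compact regular region bounded by the horizon, and no other part of the star can be seen from infinity.

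Finally, on $\Sigma$ put $\varpi=kX(1-w)/w$ and $b=3k/(1+c)$. By (9),
$$D_t\ln m=-h\varpi,\qquad D_t\ln w=\tfrac12h(1-\varpi).$$
For $t<t_H$, (21) and (A2) give
$$0<\varpi\le b\,\frac{1-w}{w}\le b\,\frac{1-w_0}{w_0}<\tfrac34c(1-3c)\le\tfrac1{16}.$$
It follows that
$$0>\frac{d\ln m}{dw}\ge\frac2w-\frac{2}{(1+b)w-b}.$$
Integrating from $w_0$ to $1$ yields
$$\frac{m_\infty}{m_0}\ge\frac{[(1+b)w_0-b]^{2/(1+b)}}{w_0^2}\ge\Big[1-b\,\frac{1-w_0}{w_0}\Big]^2,$$
which gives (19). ∎

## 6. Thermodynamics

As in [9, 22], the temperature is determined from the causal transport equation
$$\tau D_tq+q=-\frac{\kappa}{A}D_R(AT),\qquad\kappa=\alpha T^{3-n},\qquad\tau=\beta T^{-n}. \tag{23}$$
Here $\alpha>0$ and $\beta\ge0$ are constants, and the mean collision time is proportional to $T^{-n}$. The noncausal theory corresponds to $\beta=0$.

Theorem 1 fixes the sign of $q$ only at the surface. To control it inside, we assume that the data also satisfy
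$$0\le Q\le\frac{2c}{h}D_Ru,\qquad\max(u+6c,\ z)<\tfrac34w^3\qquad(R_c\le R\le R_0). \tag{24}$$
Such data exist whenever $8c<w_0^3$. Let $Q$ rise smoothly from zero at $R_c$ to its surface value $(1-\rho)x<6c$, and put
$$u=\frac{h(R_0)}{c}\int_{R_c}^RQ\,dR,\qquad z=u+Q.$$
For small $R_0-R_c$, condition (24) holds, with strict inequalities near $R_0$. It therefore survives the adjustment of $y$ needed for (A3).

**Theorem 2.** *Let admissible data satisfy (24). Then every slice $t\le t_H$ extends to a regular centre, and $q\ge0$ on it. Let $0\le n\le4$, and prescribe a surface temperature $T_\Sigma>0$ with*
$$\alpha T_\Sigma^4\ge4\beta q_\Sigma. \tag{25}$$
*Then (23) has a unique positive solution on the whole slice. This solution is greatest at the centre and satisfies $\alpha T^4\ge4\beta P$. For $n=0$ and $\beta>0$, the central temperature exceeds the noncausal one with the same surface value.*

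For a black body surface $q_\Sigma=\tfrac14r_0T_\Sigma^4$, where $r_0$ is the radiation constant. For radiative transfer with $\kappa=\tfrac43r_0T^3\tau$ we have $\alpha/\beta=\tfrac43r_0$. Condition (25) is then satisfied.

*Proof.* Let $\mathcal W$ be the part of the envelope with $w\le1$. It is compact, and since $L_\pm w>0$ it is a past set within the envelope. Equations (16) read
$$\begin{aligned}L_+u&=f(u,z,\varepsilon)\equiv2jXu+Q-\varepsilon(u+2z-uz),\\ L_-z&=2jXz-Q+\varepsilon(2u+z-uz),\end{aligned}$$
with $Q=z-u$, $X=3-\tfrac12(u+z)$ and $2jX\le\tfrac32$.

*A barrier.* Put $\varphi=\tfrac34w^3$. We claim that $u+6c<\varphi$ and $z<\varphi$ throughout $\mathcal W$. Consider a first point at which one of these fails.

Suppose $u+6c=\varphi$ there. The point is not on $\mathcal F$, where $u=0$ and $\varphi$ increases. Since $Q\le6c$ and $y\ge1$, (15) gives
$$L_+u\le\tfrac32u+6c<\tfrac32\varphi\le L_+\varphi,$$
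which is impossible at a first contact.

Suppose instead that $z=\varphi$. The point is not on $\Sigma$, where $z<u+6c$. Since $Q\ge6c$ and $\varepsilon\varphi<c$,
$$L_-z\le\tfrac32\varphi-6c+3\varepsilon\varphi<\tfrac32\varphi(1-2\varepsilon)\le L_-\varphi,$$
which is again impossible. The claim follows. In particular $u,z<3/4$, $\varepsilon<1/8$ and $k<1/64$ in $\mathcal W$.

*The sign of $q$.* Define
$$g(u,\varepsilon)=(2j+\varepsilon)u(3-u),\qquad\psi=g-L_-u.$$
Then
$$L_-Q=\big[j(6-3u-Q)-1+\varepsilon(1-u)\big]Q+\psi. \tag{26}$$
Applying the commutator (17) to $u$ gives
$$L_+\psi=(f_u-U_-)\psi+\Gamma, \tag{27}$$
$$\Gamma=(U_--f_u)g-f_zL_-z-f_\varepsilon L_-\varepsilon+(g_u-U_+)f+g_\varepsilon L_+\varepsilon .$$
Here $L_\pm\varepsilon=-\varepsilon L_\pm\ln w$ is given by (15), and the partial derivatives are
$$f_u=2jX-ju-1-\varepsilon(1-z),\qquad f_z=1-ju-\varepsilon(2-u),\qquad f_\varepsilon=uz-u-2z,$$
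$$g_u=(2j+\varepsilon)(3-2u),\qquad g_\varepsilon=ux.$$
On substituting $z=u+Q$, the terms in $Q^2$ cancel and we find
$$\Gamma=\tfrac12(1+k)\varepsilon xu^2+\Gamma_1Q,$$
$$\Gamma_1=(1-ju)^2-\frac{1+3k}{2}-2\varepsilon^2+\varepsilon u\Big[\frac{1+3k}{2}-\frac{3+5k}{8}u\Big].$$
In $\mathcal W$ the last bracket is positive, and so
$$\Gamma_1\ge\Big(\frac{13}{16}\Big)^2-\frac{67}{128}-\frac1{32}=\frac{27}{256}>0.$$

On $\mathcal F$ we have $\psi=0$, and on $\Sigma$ we have $Q>0$. Initially $Q\ge0$, and
$$\psi=2\varepsilon ux-f_zQ+\frac{2c}{h}D_Ru\ge0$$
by (24), because $f_z\le1$. Property (P), applied to (26) and (27), now gives $Q\ge0$. Hence $q\ge0$ in $\mathcal W$.

In $\mathcal W$ we also have
$$R\,D_R\ln w=\tfrac12\big(X-1-\tfrac12cwQ\big)>0.$$
A slice with $t\le t_H$, followed inwards from $\Sigma$, therefore remains in the compact set $\mathcal W$ until it crosses $\mathcal F$. It then continues through the core, where $q=0$, to the centre.

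*The temperature.* Equation (23) is equivalent to
$$\tfrac14\alpha D_R(A^4T^4)=-A^4(\beta D_tq+T^nq). \tag{28}$$
Using (12) and $D_R\ln A=q/2h$, we can remove the time derivative:
$$A^4D_tq=-D_R(A^4P)+A^4hq\big[1+\tfrac12(1+3k)X\big]. \tag{29}$$
The function $\Phi=A^4(\tfrac14\alpha T^4-\beta P)$ therefore obeys
$$D_R\Phi=-A^4q\Big\{T^n+\beta h\big[1+\tfrac12(1+3k)X\big]\Big\}. \tag{30}$$
By (25), $\Phi_\Sigma\ge0$, with strict inequality if $\beta=0$. Since $q\ge0$, the function $\Phi$ does not decrease inwards. Thus
$$T^4=\frac4\alpha\Big(\beta P+\frac{\Phi}{A^4}\Big) \tag{31}$$
stays positive and is at least $4\beta P/\alpha$. For $n\le4$ the right side of (30) grows at most linearly in $\Phi$, so the solution extends uniquely to the centre. For $n=0$ it is given by a quadrature.

The lapse $A$ does not decrease outwards, and (13) gives $D_Rh\le-q/2\le0$. Moreover $P\le3kh^2$, with equality in the core. Both terms in (31) are therefore greatest at the centre.

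Finally, let $n=0$ and $\beta>0$, and let $\tilde T$ be the noncausal temperature. By (28), the central value of $\tfrac14\alpha A^4(T^4-\tilde T^4)$ is $\beta\int A^4D_tq\,dR$, the integral being taken over the slice. From $D_Rh\le-q/2$ we obtain $D_R(A^4h^2)\le A^4hq$. Together with $P_\Sigma<3kh_\Sigma^2$, this gives
$$(A^4P)_{\rm centre}-(A^4P)_\Sigma\ge-3k\int A^4hq\,dR.$$
By (29),
$$\int A^4D_tq\,dR\ge(1-3k)\int A^4hq\,dR>0,$$
so $T>\tilde T$ at the centre. ∎

To conclude, a shearing Euclidean star can obey an isotropic linear equation of state in its interior while satisfying the junction condition at its surface. It does so from a regular, untrapped state to the singularity, and it radiates less than $31/256$ of its initial mass to infinity. The hot centre and the relaxational increase of the central temperature, read off from plots in [9], are here proved for a class of stars with free functions.

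The results have definite limits. Theorem 1 needs a homogeneous core and $k<1/9$, so it does not cover the radiation fluid $k=1/3$. Theorem 2 needs the further condition (24), which requires $k<(2m/R)^3/64$. As in the earlier models, the temperature is fixed by the transport equation and is not tied to $\mu$ by a thermal equation of state.
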